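\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\Bn{{\mathbf B^n}}
\newcommand\pBn{{\partial\Bn}}
\newcommand\MM{\mathcal M}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\bhpq{\mathbf H^{pq}}
\newcommand\oz{\overline z}
\newcommand\oL{\overline L}
\newcommand\wt{\widetilde}
\newcommand\Hardy{{\text{\rm Hardy}}}
\newcommand\spr[1]{\langle#1\rangle}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[$M$-harmonic Besov spaces via Gauss's sum]{$M$-harmonic Besov-Bergman spaces via Gauss's summation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

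\begin{abstract}
Blaschke and Engli\v s have identified the weighted Bergman spaces of $M$-harmonic functions on the unit ball of~$\CC^n$, and their analytic continuation in the weight parameter, with Besov-type spaces defined by complex tangential derivatives. We give a short proof of their theorem for the whole range of the parameter. The underlying uniform estimate for integrals of squared hypergeometric functions is obtained without hypergeometric transformations or integral representations: the Taylor coefficients of the function involved form a probability distribution, whose moments can be read off from Gauss's summation theorem. The same computation produces the analytic continuation itself, and also yields their description of the $M$-harmonic Sobolev spaces.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Bn$ be the unit ball of~$\CC^n$, $n\ge2$. A function on $\Bn$ is \emph{$M$-harmonic} if it lies in the kernel of the invariant Laplacian
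$$ \wt\Delta = 4(1-|z|^2) \sum_{j,k=1}^n (\delta_{jk}-z_j\oz_k) \frac{\partial^2}{\partial z_j\partial\oz_k}. $$
For $s>-1$, the \emph{weighted $M$-harmonic Bergman space} $\MM_s$ consists of the $M$-harmonic functions for which
$$ \|f\|_s^2 := \frac{(s+1)_n}{\pi^n}\int_\Bn |f(z)|^2(1-|z|^2)^s\,dz $$
is finite. Here $dz$ is the Lebesgue measure and $(x)_k=x(x+1)\cdots(x+k-1)$.

In the holomorphic case it is classical that these norms can be continued analytically to $s>-n-1$, and that the resulting spaces are of Besov type. The $M$-harmonic continuation was constructed by Engli\v s and Youssfi~\cite{EY2}. An $M$-harmonic function splits into components $f_{pq}$ of bidegree $(p,q)$, and
\begin{equation}\label{norm}
\|f\|_s^2=\sum_{p,q=0}^\infty c_{pq}(s)\|f_{pq}\|^2_\pBn,
\end{equation}
where $\|\cdot\|_\pBn$ is the $L^2$ norm for the normalized surface measure on the sphere,
\begin{equation}\label{cpq}
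c_{pq}(s)=\frac{(s+1)_n}{\Gamma(n)}\int_0^1 u^{n+p+q-1}(1-u)^s S_{pq}(u)^2\,du,
\end{equation}
and $S_{pq}(u)$ is the multiple of ${}_2F_1(p,q;n+p+q;u)$ that equals $1$ at $u=1$. Each $c_{pq}$ extends holomorphically to $\Re s>-n-1$, a fact we shall prove anew. For $-n-1<s\le-1$ one \emph{defines} $\|f\|_s$ by~\eqref{norm}, and $\MM_s$ as the space of $M$-harmonic $f$ with $\|f\|_s<\infty$.

Blaschke and Engli\v s~\cite{BE} described these spaces by means of the complex tangential vector fields
$$ L_{jk}=\oz_j\frac\partial{\partial z_k}-\oz_k\frac\partial{\partial z_j},\qquad
\oL_{jk}=z_j\frac\partial{\partial\oz_k}-z_k\frac\partial{\partial\oz_j},\qquad 1\le j,k\le n, $$
and the sublaplacian $\square=-\sum_{j,k}(L_{jk}\oL_{jk}+\oL_{jk}L_{jk})$. List these fields as $X_1,\dots,X_{2n^2}$. Put $f_r(\zeta)=f(r\zeta)$ for $\zeta\in\pBn$, and $\|f\|_\Hardy=\sup_{0<r<1}\|f_r\|_\pBn$. The purpose of this note is to give a simpler proof of their main result, which reads as follows.

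\begin{theorem*}[Theorem~\ref{main}]
Let $n\ge2$ and $s>-n-1$. For an $M$-harmonic function $f$ on~$\Bn$, each of the following conditions implies the others:
\begin{itemize}
\item[(a)] $f\in\MM_s$;
\item[(b)] $|f(0)|^2+\sum_{j_1,\dots,j_m=1}^{2n^2}\|X_{j_1}\cdots X_{j_m}f\|^2_{s+m}$ is finite for one, or for every, integer $m\ge0$ with $m>-s-1$;
\item[(c)] $\|(I+\square)^{t/2}f\|^2_{s+t}$ is finite for one, or for every, real $t>-s-1$;
\item[(d)] $\|(I+\square)^{-(s+1)/2}f\|^2_\Hardy$ is finite.
\end{itemize}
Each of these quantities is comparable to $\|f\|_s^2$.
\end{theorem*}

The difficulty lies in the following estimate, which was conjectured in~\cite{EY2} and first proved in~\cite{BE}.

\begin{theorem*}[Theorem~\ref{est}]
For fixed $s>-n-1$, we have $c_{pq}(s)\asymp[(p+1)(q+1)]^{-s-1}$ uniformly in $p,q\ge0$.
\end{theorem*}

The asymptotics along rays in the $(p,q)$-plane, for $s>-1$, had been found earlier in~\cite{EY}. In \cite{BE} the uniform estimate is deduced from an exact formula expressing $c_{pq}(s)$ as a double integral of another~${}_2F_1$. Two derivations of the formula are given there. One passes to nonintegral~$n$, applies the connection formula at $u=1$ twice, and takes a limit in~$n$. The other goes through a ${}_3F_2$ identity from \"Ureyen's paper~\cite{Ur}, a triple integral and Appell's function~$F_1$.

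We bypass this formula, and do not recover it. The Taylor coefficients $a_j$ of $S_{pq}$ are nonnegative, and by Gauss's summation theorem they add up to~$1$. Our observation is that the same theorem, with $n$ replaced by $n+s+1$, gives the size of the mean of $(n+p+q+j)^{-s-1}$ with respect to the weights~$a_j$. The shifted sum converges for all $s>-n-1$, which is exactly the range required. Squaring $S_{pq}$ replaces $j$ by a sum of two independent copies of~$j$, and this turns out to change the mean only by a bounded factor.

Several ingredients are not new. The weights $a_j$ are known in statistics as the generalized Waring distribution~\cite{Ir}, and computing its factorial moments from Gauss's sum is classical. Termwise integration and the positivity of Taylor coefficients are used in \cite[Section~5]{BE} to compare auxiliary integrals with one another. The real-ball analogue of our series~\eqref{series} is the starting point of Morav\'\i k~\cite{Mo}; its terms are not of one sign, and he treats it by hypergeometric transformations. The passage from Theorem~\ref{est} to Theorem~\ref{main} follows~\cite{BE}, where it is modeled on~\cite{EY2}, apart from one correction (Remark~\ref{corr}).

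Section~\ref{S2} collects the standard facts we use. The estimate is proved in Section~\ref{S3} and the main theorem in Section~\ref{S4}. Section~\ref{S5} is a supplement, in which the same method gives the second theorem of~\cite{BE}, on Sobolev spaces. No result of \cite{BE} or \cite{EY2} is used in the proofs.

We write $F\lesssim G$ if $F\le CG$, and $F\asymp G$ if also $G\lesssim F$. The constants may depend on $n$ and on fixed exponents such as $s,t,m,\alpha$, but never on $p,q$, on summation indices, or on the function considered. Throughout,
$$ \Lambda_{pq}:=(p+1)(q+1). $$

\section{Preliminaries}\label{S2}
We need two facts about the Gamma function. The first is Gauss's summation theorem \cite[\S2.1.3]{Er}, in the form
\begin{equation}\label{gauss}
\sum_{j=0}^\infty\frac{(p)_j(q)_j}{j!\,\Gamma(\nu+p+q+j)}=\frac{\Gamma(\nu)}{\Gamma(\nu+p)\Gamma(\nu+q)},\qquad \nu>0,\quad p,q\ge0.
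\end{equation}
The second is a consequence of Stirling's formula \cite[\S1.18]{Er}:
\begin{equation}\label{stir}
\Big|\frac{\Gamma(x)}{\Gamma(x+\alpha)}\Big|\asymp x^{-\Re\alpha},\qquad x\ge n,
\end{equation}
uniformly for $\alpha$ in compact subsets of the half-plane $\Re\alpha>-n$. For real $\alpha>-n$ the quotient is positive.

Given $p$ and~$q$, set $N:=n+p+q$. Written out,
\begin{equation}\label{aj}
S_{pq}(u)=\sum_{j=0}^\infty a_ju^j,\qquad
a_j=\frac{\Gamma(n+p)\Gamma(n+q)}{\Gamma(n)}\,\frac{(p)_j(q)_j}{j!\,\Gamma(N+j)}.
\end{equation}
Thus $a_j\ge0$, and $\sum_ja_j=1$ by \eqref{gauss} with $\nu=n$.

Let $\cH^{pq}$ be the space of restrictions to $\pBn$ of the Euclidean harmonic polynomials that are homogeneous of degree $p$ in $z$ and $q$ in~$\oz$; it is $\{0\}$ if an index is negative. The space $L^2(\pBn)$ is the orthogonal sum of the~$\cH^{pq}$ \cite[Section~12.2]{Ru}. Let $\bhpq$ be the space of the functions
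$$ r\zeta\longmapsto r^{p+q}S_{pq}(r^2)h(\zeta),\qquad h\in\cH^{pq}. $$
These are $M$-harmonic, and every $M$-harmonic $f$ has a unique, locally uniformly convergent expansion $f=\sum_{p,q}f_{pq}$ with $f_{pq}\in\bhpq$; see \cite{Fo} and \cite[Theorem~2.1]{ABC}. By orthogonality,
\begin{equation}\label{sphere}
\|f_r\|_\pBn^2=\sum_{p,q}r^{2(p+q)}S_{pq}(r^2)^2\|f_{pq}\|^2_\pBn .
\end{equation}
In polar coordinates, any continuous $g$ on $\Bn$ satisfies
\begin{equation}\label{polar}
\|g\|_s^2=\frac{(s+1)_n}{\Gamma(n)}\int_0^1\|g_{\sqrt u}\|^2_\pBn\,u^{n-1}(1-u)^s\,du,\qquad s>-1.
\end{equation}
Together these give \eqref{norm} for $s>-1$. Monotone convergence in \eqref{sphere} gives
\begin{equation}\label{hardy}
\|f\|_\Hardy^2=\sum_{p,q}\|f_{pq}\|_\pBn^2 .
\end{equation}

The fields $X_j$ have linear coefficients and annihilate~$|z|^2$, so their real and imaginary parts are infinitesimal rotations of~$\RR^{2n}$. Hence they commute with dilations and with the Euclidean Laplacian~$\Delta$, and $-\oL_{jk}$ is the formal adjoint of $L_{jk}$ in $L^2(\pBn)$. Counting degrees, we find
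\begin{equation}\label{shift}
L_{jk}\cH^{pq}\subset\cH^{p-1,q+1},\qquad \oL_{jk}\cH^{pq}\subset\cH^{p+1,q-1}.
\end{equation}
With $E=\sum_jz_j\,\partial/\partial z_j$, the product rule gives
$$ \sum_{j,k}\oL_{jk}L_{jk}=\tfrac12|z|^2\Delta-2E(\overline E+n-1). $$
Adding the conjugate identity shows that $\square$ acts on~$\cH^{pq}$, and hence on~$\bhpq$, as multiplication by $\lambda_{pq}:=4pq+(2n-2)(p+q)$. Because $n\ge2$,
\begin{equation}\label{eig}
1+\lambda_{pq}\asymp\Lambda_{pq}\quad\text{for all }p,q,\qquad
\lambda_{pq}\asymp\Lambda_{pq}\quad\text{for }p+q>0.
\end{equation}

For $M$-harmonic $f$ and real~$t$, one sets
$$ (I+\square)^tf:=\sum_{p,q}(1+\lambda_{pq})^tf_{pq}. $$
Since $S_{pq}$ is nondecreasing, \eqref{sphere} gives $\|(f_{pq})_r\|_\pBn\le(r/\rho)^{p+q}\|f_\rho\|_\pBn$ for $r<\rho<1$. The series therefore converges in $L^2_{\rm loc}(\Bn)$. As $\wt\Delta$ is elliptic, it converges locally uniformly and its sum is $M$-harmonic.

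\section{The coefficients $c_{pq}(s)$}\label{S3}
With $N$ and $a_j$ as in~\eqref{aj}, consider the means
$$ A(\alpha):=\sum_{j\ge0}a_j(N+j)^{-\alpha},\qquad
B(\alpha):=\sum_{i,j\ge0}a_ia_j(N+i+j)^{-\alpha}, $$
whose dependence on $p,q$ is suppressed in the notation.

\begin{lemma}\label{mom}
For every real $\alpha>-n$, we have $A(\alpha)\asymp B(\alpha)\asymp\Lambda_{pq}^{-\alpha}$.
\end{lemma}

\begin{proof}
Apply \eqref{stir}, then \eqref{gauss} with $\nu=n+\alpha$, then \eqref{stir} again:
$$ A(\alpha)\asymp\sum_ja_j\frac{\Gamma(N+j)}{\Gamma(N+j+\alpha)}
=\frac{\Gamma(n+\alpha)}{\Gamma(n)}\,\frac{\Gamma(n+p)}{\Gamma(n+p+\alpha)}\,\frac{\Gamma(n+q)}{\Gamma(n+q+\alpha)}
\asymp\Lambda_{pq}^{-\alpha}. $$
Since $N+i+j$ is within a factor $2$ of $\max(N+i,N+j)$,
$$ (N+i+j)^{-\alpha}\lesssim(N+i)^{-\alpha}+(N+j)^{-\alpha}. $$
As $\sum_ja_j=1$, it follows that $B(\alpha)\lesssim A(\alpha)$. For the lower bound, if $\alpha\le0$ then $B(\alpha)\ge A(\alpha)$, because $N+i+j\ge N+j$. If $\alpha>0$, Jensen's inequality for the convex function $x^{-\alpha}$, and the upper bound just proved at the exponent $-1>-n$, give
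$$ B(\alpha)\ge B(-1)^{-\alpha}\gtrsim\Lambda_{pq}^{-\alpha}, $$
as required.
\end{proof}

\begin{theorem}\label{est}
Each $c_{pq}$ extends holomorphically to $\Re s>-n-1$. For every real $s>-n-1$,
$$ c_{pq}(s)\asymp\Lambda_{pq}^{-s-1}\qquad\text{uniformly in }p,q\ge0. $$
\end{theorem}

\begin{proof}
Put $\alpha=s+1$. For $\alpha>0$, insert \eqref{aj} into \eqref{cpq} and integrate the nonnegative terms one by one. Euler's beta integral gives
\begin{equation}\label{series}
c_{pq}(s)=\frac{\Gamma(n+\alpha)}{\Gamma(n)}\sum_{i,j\ge0}a_ia_j\frac{\Gamma(N+i+j)}{\Gamma(N+i+j+\alpha)}.
\end{equation}
On a compact subset $K$ of the half-plane $\Re\alpha>-n$, \eqref{stir} shows that this series is dominated by a constant multiple of the convergent series $B(\alpha_0)$, where $\alpha_0=\min_K\Re\alpha$. So the right-hand side of \eqref{series} is holomorphic in the half-plane, and is the required extension. For real $\alpha>-n$ it is comparable to $B(\alpha)$ by~\eqref{stir}, and Lemma~\ref{mom} applies.
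\end{proof}

\section{$M$-harmonic Besov spaces}\label{S4}
For a word $J=(j_1,\dots,j_m)$ in the letters $1,\dots,2n^2$, write $|J|=m$ and $X_J=X_{j_1}\cdots X_{j_m}$.

\begin{lemma}\label{words}
Let $m\ge1$, and let $g\in C^\infty(\pBn)$ have components $g_{pq}\in\cH^{pq}$. Then
$$ \sum_{|J|=m}\|X_Jg\|_\pBn^2\asymp\sum_{p+q>0}\Lambda_{pq}^m\|g_{pq}\|^2_\pBn . $$
\end{lemma}

\begin{proof}
By \eqref{shift}, $X_J$ shifts all bidegrees by one and the same vector, and its formal adjoint shifts them back. The components of $X_Jg$ are therefore the functions $X_Jg_{pq}$, and $\|X_Jg\|_\pBn^2=\sum_{p,q}\|X_Jg_{pq}\|_\pBn^2$. Since $X_J$ annihilates constants, we may assume that $g\in\cH^{pq}$ with $p+q>0$. Then, by~\eqref{eig},
$$ \sum_j\|X_jg\|_\pBn^2=\spr{\square g,g}_\pBn=\lambda_{pq}\|g\|^2_\pBn\asymp\Lambda_{pq}\|g\|_\pBn^2, $$
which is the case $m=1$. Each nonzero $X_jg$ lies in a space $\cH^{p'q'}$ with $p'+q'=p+q$ and $\frac12\le\Lambda_{p'q'}/\Lambda_{pq}\le2$. By induction on~$m$,
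$$ \sum_{|J|=m}\|X_Jg\|_\pBn^2\asymp\Lambda_{pq}^{m-1}\sum_j\|X_jg\|^2_\pBn\asymp\Lambda_{pq}^m\|g\|_\pBn^2, $$
and the lemma follows.
\end{proof}

\begin{remark}\label{corr}
In \cite{BE} the left-hand side in Lemma~\ref{words} is stated to equal $\sum\lambda_{pq}^m\|g_{pq}\|_\pBn^2$. For $m\ge2$ this holds only up to constants, because the $X_j$ do not commute with~$\square$. For instance, if $n=m=2$ and $g=\zeta_1^2$, the factor is $\lambda_{20}\lambda_{11}=32$ rather than $\lambda_{20}^2=16$. The theorem is not affected.
\end{remark}

\begin{theorem}\label{main}
Let $n\ge2$ and $s\in\RR$. Let $m\ge0$ be an integer and $t$ a real number, both greater than $-s-1$. For $M$-harmonic~$f$, each of the quantities
\begin{itemize}
\item[(a)] $\|f\|_s^2$ (provided $s>-n-1$),
\item[(b)] $|f(0)|^2+\sum_{|J|=m}\|X_Jf\|^2_{s+m}$,
\item[(c)] $\|(I+\square)^{t/2}f\|^2_{s+t}$,
\item[(d)] $\|(I+\square)^{-(s+1)/2}f\|^2_\Hardy$,
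\end{itemize}
whether finite or not, is comparable to
$$ \sum_{p,q}\Lambda_{pq}^{-s-1}\|f_{pq}\|_\pBn^2 . $$
\end{theorem}

The last sum involves neither $m$ nor~$t$, so this contains the statement in the Introduction.

\begin{proof}
(a) Combine \eqref{norm} with Theorem~\ref{est}.

(b) The component $f_{00}$ is the constant~$f(0)$, so $|f(0)|^2$ is the term $p=q=0$ of the sum. If $m=0$, then $s>-1$ and the claim follows from~(a). If $m\ge1$, Lemma~\ref{words} for $g=f_r$ gives
$$ \sum_{|J|=m}\|(X_Jf)_r\|_\pBn^2\asymp\sum_{p+q>0}\Lambda_{pq}^m\,r^{2(p+q)}S_{pq}(r^2)^2\|f_{pq}\|_\pBn^2, $$
uniformly in~$r$. Integrating by means of~\eqref{polar}, we obtain
$$ \sum_{|J|=m}\|X_Jf\|_{s+m}^2\asymp\sum_{p+q>0}\Lambda_{pq}^m\,c_{pq}(s+m)\|f_{pq}\|_\pBn^2, $$
and $\Lambda_{pq}^mc_{pq}(s+m)\asymp\Lambda_{pq}^{-s-1}$ by Theorem~\ref{est}.

(c) By \eqref{norm}, this quantity equals $\sum_{p,q}(1+\lambda_{pq})^tc_{pq}(s+t)\|f_{pq}\|_\pBn^2$. Apply \eqref{eig} and Theorem~\ref{est}.

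(d) By \eqref{hardy}, this quantity equals $\sum_{p,q}(1+\lambda_{pq})^{-s-1}\|f_{pq}\|_\pBn^2$. Apply~\eqref{eig}.
\end{proof}

As in~\cite{BE}, for any real $s$ let $\wt\MM_s$ be the space of $M$-harmonic functions for which (d) is finite. Thus $\wt\MM_s=\MM_s$ when $s>-n-1$, and (b), (c) define equivalent squared norms on $\wt\MM_s$ for every real~$s$.

\section{$M$-harmonic Sobolev spaces}\label{S5}
Lemma~\ref{mom} also controls the radial derivative $\cN=r\,\partial/\partial r$. The next estimate is proved in \cite[Section~5]{BE} for $k\le n$.

\begin{proposition}\label{normal}
Let $s>-1$ and let $k$ be an integer with $0\le k<n+\frac{s+1}2$. Then
$$ \|\cN^kf\|_s^2\asymp\Lambda_{pq}^{2k-s-1}\|f\|_\pBn^2,\qquad f\in\bhpq,\quad p+q>0. $$
\end{proposition}

\begin{proof}
Let $\alpha=s+1$ and $\|f\|_\pBn=1$. The operator $\cN^k$ multiplies $a_j$ by $(p+q+2j)^k\asymp(N+j)^k$. Termwise integration, as in~\eqref{series}, therefore gives
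$$ \|\cN^kf\|_s^2\asymp T:=\sum_{i,j}a_ia_j(N+i)^k(N+j)^k(N+i+j)^{-\alpha}. $$
From $(N+i+j)^2\ge(N+i)(N+j)$ we get $T\le A(\frac\alpha2-k)^2$, and from the Cauchy--Schwarz inequality $T\ge B(\frac\alpha2)^2/A(k)^2$. Since $\frac\alpha2-k>-n$, both bounds are comparable to $\Lambda_{pq}^{2k-\alpha}$ by Lemma~\ref{mom}.
\end{proof}

Let $W^t$ be the Sobolev space of order $t$ on~$\Bn$, and give $W^n$ the rotation invariant squared norm $\sum_{k\le n}\|\nabla^kf\|_0^2$. Let $D$ be the positive self-adjoint operator in $L^2(\Bn)$ such that $D^n$ has domain $W^n$ and $\|D^nf\|_0=\|f\|_{W^n}$. We use the standard fact that, for $0\le t\le n$, the space $W^t$ is the domain of~$D^t$ and $\|f\|_{W^t}\asymp\|D^tf\|_0$ \cite[Chapter~1, Sections~2.1 and~9]{LM}.

\begin{theorem}\label{sob}
For $n\ge2$ and $0\le t\le n$, the $M$-harmonic functions in $W^t$ are exactly the elements of~$\wt\MM_{-2t}$, and the two norms are equivalent.
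\end{theorem}

\begin{proof}
Both spaces lie in $L^2(\Bn)$. The operator $D$ commutes with the action of the unitary group, hence with the projections onto its isotypic components. The $\cH^{pq}$ are irreducible and pairwise inequivalent \cite[Section~12.2]{Ru}, so these projections send an $M$-harmonic $f\in L^2(\Bn)$ to the~$f_{pq}$. Thus $\|D^tf\|_0^2=\sum_{p,q}\|D^tf_{pq}\|_0^2$, finite or not. Constants being harmless, by Theorem~\ref{main} it remains to show that
\begin{equation}\label{one}
\|D^tf\|_0\asymp\Lambda_{pq}^{t-1/2}\qquad\text{for }f\in\bhpq,\quad\|f\|_\pBn=1,\quad p+q>0.
\end{equation}

First let $t$ be an integer. The lower bound follows from $\|\cN^tf\|_0\lesssim\|f\|_{W^t}$ and Proposition~\ref{normal}. For the upper bound, the derivatives of $f$ on $|z|\le\frac12$ are $O(\|f\|_0)=O(\Lambda_{pq}^{-1/2})$ by interior elliptic regularity. On $\frac12<|z|<1$, a partial derivative of order at most $t$ is a combination, with bounded coefficients, of operators $\cN^kY_1\cdots Y_l$ with $k+l\le t$, where each $Y_i$ generates the rotations in a coordinate plane of~$\RR^{2n}$. On the spherical harmonics of degree~$p+q$, each $Y_i$ is skew-adjoint with eigenvalues of modulus at most~$p+q$. Hence
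$$ \|\cN^kY_1\cdots Y_lf\|_0\le(p+q)^l\|\cN^kf\|_0\lesssim\Lambda_{pq}^{t-1/2}, $$
which proves \eqref{one} for integers.

For general~$t$, set $\varphi(t)=\log(\Lambda_{pq}^{1/2-t}\|D^tf\|_0)$. This function is convex on $[0,n]$, by the spectral theorem and H\"older's inequality. We have shown that $|\varphi|\le C$ at the three distinct points $0,1,n$, with $C$ depending only on~$n$. Convexity gives $\varphi\le C$ throughout. Moreover, $1$ is a convex combination of $t$ and one of the endpoints, in which $t$ has weight $\theta\ge1/n$. So $-C\le\varphi(1)\le\theta\varphi(t)+C$, whence $\varphi(t)\ge-2nC$. This proves~\eqref{one}.
\end{proof}

\end{document}
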